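# Simulation-Based Calibration Without Thinning: Sharp Bounds for Markov Chain Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation-based calibration (SBC) rests on a theorem of Talts et al.: the rank of a prior draw among $L$ independent posterior draws is uniform. Most samplers return dependent draws. We extend the theorem to every stationary Markov chain with absolute spectral gap $1-\lambda>0$. With $N=L\log(1/\lambda)$, the rank is within $(4\log N+6)/N$ of uniform in Kolmogorov distance. The logarithm cannot be removed, and we find the exact asymptotic constant in the worst case, both for general and for reversible chains, uniformly as the gap closes. For a fixed gap we also identify the limiting shape of the deviation and prove that the optimal total variation rate is $L^{-1/2}$.

## 1. Introduction

A Bayesian analysis is only as reliable as the computation behind it, and the exact posterior is rarely available for comparison. Simulation-based calibration (Talts et al., 2018) avoids the need for one. We draw a parameter from the prior, simulate data from it, run the algorithm, and rank the parameter among the output. If the output consists of independent posterior draws, the rank is uniform.

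Markov chain Monte Carlo violates this hypothesis, so even a correct sampler produces a nonuniform histogram. Talts et al. recommend thinning on empirical grounds. They leave open how the histogram behaves under autocorrelation and whether thinning can be dropped. In this paper we answer both questions for chains with a spectral gap.

We first describe the rank statistic of a Markov chain and review earlier results. We then bound its deviation from uniformity, determine the worst case, and describe the shape of the deviation. We close with two extensions and with the examples that show sharpness. Proofs are collected in the appendices.

## 2. Rank Statistics from a Markov Chain

All spaces are standard Borel. Draw $\tilde\theta\sim\pi(\theta)$ and $\tilde y\sim\pi(y\mid\tilde\theta)$. Given $\tilde y$, and independently of $\tilde\theta$, let $\theta_1,\dots,\theta_L$ be a stationary Markov chain with kernel $P=P_{\tilde y}$ and invariant law $\pi(\cdot\mid\tilde y)$. Let $\Pi$ be the projection onto constants in $L^2(\pi(\cdot\mid\tilde y))$. We assume throughout that, for almost every $\tilde y$,
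$$\|P-\Pi\|\le\lambda<1. \tag{1}$$
Independent sampling is the case $\lambda=0$.

Let $f(\theta,y)$ be any real test quantity. The rank $R\in\{0,\dots,L\}$ counts the draws with $f(\theta_k,\tilde y)<f(\tilde\theta,\tilde y)$, with ties broken uniformly at random. We study
$$\Delta(r)=\mathbb P(R\le r)-\frac{r+1}{L+1},\qquad K=\max_{0\le r\le L}|\Delta(r)|.$$
The function $\Delta$ is the expected ECDF difference plot. Every histogram bin has probability within $2K$ of its nominal value.

Let $F$ be the posterior distribution function of $f$, let $f_k=f(\theta_k,\tilde y)$, and let $V_k$ be independent uniform tie-breakers. Put
$$U_k=F(f_k-)+V_k\,[F(f_k)-F(f_k-)],$$
and define $\tilde U$ from $\tilde\theta$ in the same way. Given $\tilde y$, the parameter $\tilde\theta$ is a posterior draw. Hence these variables are all uniform, $\tilde U$ is independent of the others, and almost surely
$$R=S_L(\tilde U),\qquad S_n(u)=\#\{1\le k\le n:U_k<u\}.$$

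We extend the chain to all integer times. Let $R_l$ be the rank of $U_l$ within $U_0,\dots,U_L$, with ties ordered by time. These ranks are a permutation of $0,\dots,L$, so
$$\frac1{L+1}\sum_{l=0}^L\mathbb P(R_l\le r)=\frac{r+1}{L+1}. \tag{2}$$
All our results come from comparing $R$ with $R_l$.

## 3. Existing Results on the Uniformity of Ranks

Modrák et al. (2023) extended the theorem of Talts et al. to ties and to data-dependent test quantities. We use their rank statistic. Their theorem still requires independent draws.

Gandy and Scott (2020) obtained exactly uniform ranks for reversible kernels from identity (2), which goes back to Besag and Clifford (1989). Their test changes the experiment: it places $\tilde\theta$ at a random time and runs the kernel in both directions. It does not cover ordinary SBC, in which the sampler never sees $\tilde\theta$.

The closest quantitative results concern conformal prediction, where the next value of a time series is ranked among its predecessors. For an unthinned Markov chain, Zheng and Proutiere (2024) bounded the error by a quantity of order $\sqrt{t_{\rm mix}\log L/L}$. Barber and Pananjady (2025) bounded the loss of coverage by $\min_w\{w/(L+1)+2\beta(w)\}$, where $\beta$ is the $\beta$-mixing coefficient. This has order $\log L/L$ under geometric mixing, and they prove sharpness over the class of $\beta$-mixing processes. Zhai, Cheng and Wu (2026) give bounds under functional dependence instead.

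Our Theorem 1 borrows from Barber and Pananjady the idea of deleting a block of draws. It needs a different decoupling step because (1) does not control $\beta(w)$. For example, a Gaussian autoregression with independent coordinates has the same $\lambda$ in every dimension, while $\beta(w)\to1$ as the dimension grows. To our knowledge, the earlier results do not decide whether a spectral gap permits removing the logarithm. Nor do they give the optimal constant, the shape of $\Delta$, or the total variation rate.

## 4. Calibration Without Independence

### 4.1 Bounding the Deviation from Uniformity

For $\lambda>0$ put $N=L\log(1/\lambda)$. This is the length of the run in relaxation times, and $N\ge(1-\lambda)L$.

**Theorem 1.** *For every integer $w\ge0$,*
$$K\le\frac{2w}{L+1}+6\lambda^{(w+1)/2}.$$
*In particular, $R$ is exactly uniform if $\lambda=0$. If $\lambda>0$ and $N\ge1$, then*
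$$K\le\frac{4\log N+6}{N}.$$

See Appendix A for the proof. Thinning by a factor $T$ replaces $(L,\lambda)$ with $(L/T,\lambda^T)$ and leaves $N$ unchanged. The unthinned chain therefore has the same guarantee in terms of $N$ as the thinned one.

### 4.2 The Exact Worst Case

Simple examples have $K$ of order $1/N$, and one might expect this in general. It is false. Let $D_{\rm gen}(L,\lambda)$ be the supremum of $K$ over all models, test quantities and kernels satisfying (1). Let $D_{\rm rev}(L,\lambda)$ be the same supremum over reversible kernels. Define
$$H_{\rm gen}(\lambda)=2\log\frac1\lambda,\qquad H_{\rm rev}(\lambda)=2\sqrt{1-\lambda^2}\,\operatorname{arcosh}\frac1\lambda .$$

**Theorem 2.** *Fix $\lambda_0\in(0,1)$. As $N\to\infty$, uniformly over $\lambda\in[\lambda_0,1)$,*
$$D_{\rm gen}(L,\lambda)\sim\frac{\log N}{H_{\rm gen}(\lambda)L}=\frac{\log N}{2N},\qquad D_{\rm rev}(L,\lambda)\sim\frac{\log N}{H_{\rm rev}(\lambda)L}.$$

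We prove this in Appendices B and C. Since $H_{\rm rev}/H_{\rm gen}\to2$ as $\lambda\to1$, reversibility halves the worst case for slow chains. From now on $H$ denotes the function belonging to the class under discussion.

Informally, a given rank is decided within an interval of $u$ of length about $N^{-1/2}$. A chain can remember a visit to this interval for $\log(N^{1/2})/H$ steps in each direction of time, and each step can move the rank by one.

### 4.3 Interpreting the Deviation

The worst chain in Theorem 2 depends on $L$. For a fixed sampler the deviation has a limiting shape. Define
$$\Gamma(u)=\mathbb E\sum_{k\ge1}\operatorname{Cov}\big(\mathbb 1[U_0\le u],\,\mathbb 1[U_k\le u]\ \big|\ \tilde y\big).$$

**Theorem 3.** *Fix $\lambda\in(0,1)$.*

*(a) For each model, test quantity and sampler, $\Gamma$ is absolutely continuous and*
$$\int_0^1\big|L\,\Delta(\lfloor uL\rfloor)-\Gamma'(u)\big|\,du\to0\qquad(L\to\infty).$$

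*(b) The total variation distance between $R$ and the uniform law is at most $C_\lambda L^{-1/2}$. For all large $L$, some reversible chain satisfying (1) has distance at least $c_\lambda L^{-1/2}$. The positive constants depend only on $\lambda$.*

Appendix D contains the proof. If $\tau(u)$ is the integrated autocorrelation time of the $u$-quantile indicator, averaged over $\tilde y$, then $\Gamma(u)=\frac12u(1-u)(\tau(u)-1)$. Quantile effective sample sizes thus determine the expected ECDF difference to first order.

## 5. Extending the Bounds

### 5.1 Nonstationary Starts

Suppose that, given $\tilde y$, the density of $\theta_1$ with respect to the posterior is within $\chi$ of $1$ in $L^2$. The law of $\theta_{j+1}$ is then within $\chi\lambda^j/2$ of the posterior in total variation. Outside an event of that probability, we can couple the chain to agree with a stationary one after time $j$. The two ranks then differ by at most $j$. So Theorem 1 holds with $j/(L+1)+\chi\lambda^j/2$ added, for any integer $j\ge0$.

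### 5.2 A Finite-Sample Test

Given $n$ independent SBC replications, reject when the ECDF of the ranks differs anywhere from the uniform distribution function by more than
$$\sqrt{\frac{\log(2/\alpha)}{2n}}+\frac{4\log N+6}{N}.$$
By Massart (1990), the uniform error of an ECDF exceeds the first term with probability at most $\alpha$. Theorem 1 therefore shows that this test has level at most $\alpha$ under (1), with no thinning.

## 6. Examples

In each example the prior is uniform on $[0,1]$, the data are uninformative, and $f(\theta,y)=\theta$.

### 6.1 Repeated draws produce boundary spikes

For $P=\lambda I+(1-\lambda)\Pi$ we have $\Gamma'(u)=\lambda(1-2u)/(1-\lambda)$ and
$$\mathbb P(R=0)=\mathbb P(R=L)=\int_0^1(1-u)\big(1-(1-\lambda)u\big)^{L-1}du\sim\frac1{(1-\lambda)L}.$$
The extreme ranks are inflated by a factor $1/(1-\lambda)$. This matches the spikes that Talts et al. observed.

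### 6.2 Slow escape produces the logarithm

Fix $\mu\in(0,1)$ and $\delta\in(0,1/2)$, and let $h\to0$. We arrange adjacent intervals, called levels, to fill an interval $A=[0,\alpha+h]$. Level $0$ is the rightmost one, $J=[\alpha,\alpha+h]$. A sub-Markov kernel $Q$ moves between levels, always landing uniformly within a level. Any probability not assigned below is killed. We take $n$ maximal subject to $|A|\le\delta$.

*General case.* Level $j\in\{-n,\dots,n\}$ has length $h\mu^{-2|j|}$. Move from $j$ to $j+1$ with probability $\mu^2$ if $j<0$, and with probability $1$ if $0\le j<n$. The adjoint $Q^*$ is the mirror image of $Q$. On normalized level indicators $Q$ is a shift with weight $\mu$.

*Reversible case.* Write $\mu=1/\cosh v$. Level $j\in\{0,\dots,n\}$ has length $he^{2vj}$. Move to $j+1$ with probability $\mu e^v/2$ if $j<n$, and to $\max(j-1,0)$ with probability $\mu e^{-v}/2$. Detailed balance holds. The symmetrized matrix has row sums at most $\mu$, and the walk has drift $\tanh v$.

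In both cases $\|Q\|\le\mu$. Start $Q$ or $Q^*$ in $J$. By the law of large numbers, the lifetime and the time spent in $A\setminus J$ are both
$$(1+o(1))\,\frac{\log(1/h)}{H(\mu)}\quad\text{in probability.} \tag{3}$$
We complete $Q$ to the Markov kernel
$$P_0(x,dx')=Q(x,dx')+\frac{(1-Q1(x))(1-Q^*1(x'))}{1-\int Q1}\,dx'.$$
It preserves the uniform law and is reversible when $Q$ is. Since $Q1$ and $Q^*1$ are bounded by $\mathbb 1_A$,
$$\|P_0-\Pi\|\le\mu+2\sqrt\delta+\frac{\delta}{1-\delta}\le\mu+4\sqrt\delta. \tag{4}$$
Lazy versions of $P_0$ give the lower bounds in Theorem 2.

### 6.3 Fine oscillations determine the total variation rate

For an integer $M\ge2$ let $\psi(u)=(\sin2\pi u+\sin2\pi Mu)/2$. The symmetric transition density $1+\lambda\psi(u)\psi(u')$ has $\|P-\Pi\|=\lambda/4$, and its $k$-step density is $1+\lambda(\lambda/4)^{k-1}\psi(u)\psi(u')$. Hence
$$\Gamma'(u)=\frac{8\lambda}{4-\lambda}\,\psi(u)\int_0^u\psi,\qquad \lim_{M\to\infty}\int_0^1\Gamma'(u)\sin(2\pi Mu)\,du=\frac{\lambda}{2\pi(4-\lambda)}. \tag{5}$$
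Taking $M$ of order $\sqrt L$ gives the lower bound in Theorem 3.

## 7. Conclusion

A spectral gap can replace independence in SBC. The cost in Kolmogorov distance is of order $\log N/N$, with the constants of Theorem 2, and it can be built into the test.

Some limitations remain. The test requires a known bound on $\lambda$. Theorem 2 does not treat $\lambda\to0$, where we have only Theorem 1. The constants in Theorem 3 depend on $\lambda$, and we do not know whether the total variation distance is $O(N^{-1/2})$ uniformly as the gap closes.

## References

- Barber, R. F. and Pananjady, A. (2025). Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471.
- Basu, R., Hermon, J. and Peres, Y. (2017). Characterization of cutoff for reversible Markov chains. *Ann. Probab.* 45.
- Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika* 76.
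- Esseen, C. G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5.
- Fan, J., Jiang, B. and Sun, Q. (2018). Hoeffding's lemma for general Markov chains and its applications to statistical learning. arXiv:1802.00211.
- Gandy, A. and Scott, J. (2020). Unit testing for MCMC and other Monte Carlo methods. arXiv:2001.06465.
- Golowich, L. (2022). A new Berry–Esseen theorem for expander walks. arXiv:2212.08134.
- Gouëzel, S., Mathéus, F. and Maucourant, F. (2014). Sharp lower bounds for the asymptotic entropy of symmetric random walks. arXiv:1209.3378.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Modrák, M. et al. (2023). Simulation-based calibration checking for Bayesian computation: the choice of test quantities shapes sensitivity. arXiv:2211.02383.
- Rao, S. (2019). The Littlewood–Offord problem for Markov chains. arXiv:1904.13019.
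- Talts, S., Betancourt, M., Simpson, D., Vehtari, A. and Gelman, A. (2018). Validating Bayesian inference algorithms with simulation-based calibration. arXiv:1804.06788.
- Zhai, P. S., Cheng, M. and Wu, W. B. (2026). Conformal coverage of time series: validity and inference. arXiv:2609.33868.
- Zheng, F. and Proutiere, A. (2024). Conformal predictions under Markovian data. arXiv:2407.15277.

## Appendix A. Proof of Theorem 1

Upper bounds survive averaging over $\tilde y$, so we condition on $\tilde y$ in all appendices. We write $\pi$ and $P$ for the law and kernel of $X_k=(\theta_k,V_k)$. Adding the tie-breakers preserves (1) and reversibility. The time reversal $P^*$ also satisfies (1). By the Markov property, $\sigma(X_j:j\le0)$ and $\sigma(X_j:j\ge k)$ have maximal correlation at most $\lambda^k$.

**Lemma 1.** *Let $\mathcal F$ and $\mathcal G$ have maximal correlation at most $\rho$, and let $T$ be a real $\mathcal G$-measurable variable. Then $d=\sup_t|\mathbb P(T\le t\mid\mathcal F)-\mathbb P(T\le t)|$ satisfies $\mathbb Ed^3\le\rho^2/2$.*

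*Proof.* Replace $T$ by its probability integral transform, randomized independently. This does not decrease $d$ or increase the maximal correlation. The conditional distribution function $G$ then satisfies $\mathbb E(G(t)-t)^2\le\rho^2t(1-t)$.

If $G(t_0)-t_0=a>0$, monotonicity gives $G(t)-t\ge t_0+a-t$ on $[t_0,t_0+a]\subset[0,1]$. Negative deviations are symmetric. Thus $d^3/3\le\int_0^1(G(t)-t)^2dt$, and we take expectations. ∎

Fix $l\in\{0,\dots,L\}$. We consider two schemes, each with draws labelled by $k\in\{0,\dots,L\}\setminus\{l\}$ and a uniform pivot $Z$.

- **Internal.** The draws are the $X_k$, and $Z=U_l$. Put $I_k=\mathbb 1[U_k\le Z]$ for $k<l$ and $I_k=\mathbb 1[U_k<Z]$ for $k>l$. Then $\sum I_k=R_l$.
- **External.** The draws are $L$ consecutive states, relabelled in order, and $Z=\tilde U$. Put $I_k=\mathbb 1[U_k<Z]$. Then $\sum I_k=R$.

Let $Y_w=\sum_{|k-l|>w}I_k$, and let $Y_w(u)$ be the same sum with $\mathbb 1[U_k<u]$ in place of $I_k$. Split $Y_w(u)$ into its parts $Y_w^-(u)$ and $Y_w^+(u)$ to the left and right of $l$. Let $G_w(u,\cdot)$ be the distribution function of the sum of *independent* copies of these parts. It is the same in both schemes and is nonincreasing in $u$. Let $\mathcal F_j$ be generated by $Z$ and the draws with $|k-l|\le j$.

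**Lemma 2.** *In either scheme, for $0\le j\le w$ and all real $r$,*
$$\mathbb E\big|\mathbb P(Y_w\le r\mid\mathcal F_j)-G_w(Z,r)\big|\le3\lambda^{(w-j+1)/2}.$$

*Proof.* Assume $\lambda>0$, since the case $\lambda=0$ follows by a limit. Put $\rho=\lambda^{w-j+1}$ and $n=\lceil\rho^{-1/2}\rceil$.

For $u=i/n$, apply Lemma 1 first to $Y^+_w(u)$ given $\mathcal F_j$ and the left block, and then to $Y^-_w(u)$ given $\mathcal F_j$. Both maximal correlations are at most $\rho$. We obtain
$$|\mathbb P(Y_w(i/n)\le r\mid\mathcal F_j)-G_w(i/n,r)|\le\mathbb E[d_i^+\mid\mathcal F_j]+d_i^-,\qquad\mathbb E(d_i^\pm)^3\le\rho^2/2.$$
The left side vanishes for $i=0,n$. Its maximum over $i$ therefore has mean at most $2((n-1)\rho^2/2)^{1/3}\le2\rho^{1/2}$.

If $i/n<Z<(i+1)/n$, then $Y_w(i/n)\le Y_w\le Y_w((i+1)/n)$. The differences $G_w(i/n,r)-G_w((i+1)/n,r)$ sum to at most $1$. Rounding $Z$ thus adds at most $1/n\le\rho^{1/2}$ to the mean error. ∎

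**Proof of Theorem 1.** Lemma 2 with $j=0$ gives
$$|\mathbb P_{\rm ext}(Y_w\le r)-\mathbb P_{\rm int}(Y_w\le r)|\le6\lambda^{(w+1)/2}. \tag{6}$$
In each scheme the rank lies between $Y_w$ and $Y_w+2w$. Hence
$$\mathbb P(R_l\le r-2w)-6\lambda^{(w+1)/2}\le\mathbb P(R\le r)\le\mathbb P(R_l\le r+2w)+6\lambda^{(w+1)/2}.$$
Average over $l$ and use (2). For the last claim take $w=\lfloor2\log N/\log(1/\lambda)\rfloor$. ∎

## Appendix B. Estimates for Chains with a Spectral Gap

We quote two results. Theorem 2.1 of Fan, Jiang and Sun (2018) implies
$$\mathbb P(|S_n(u)-nu|>x)\le2\exp\{-(1-\lambda)x^2/n\}. \tag{7}$$
Esseen's (1966) inequality states that, for any real variable $S$ and any $a>0$,
$$\sup_r\mathbb P(|S-r|\le a)\le Ca\int_{-1/a}^{1/a}|\mathbb Ee^{i\omega S}|\,d\omega, \tag{8}$$
with $C$ absolute. Put $\sigma^2(u)=\lim_n\operatorname{Var}S_n(u)/n$ and $n_0=\lceil16/(1-\lambda)\rceil$.

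**Lemma 3.** *We have $\operatorname{Var}S_n(u)\le2nu(1-u)/(1-\lambda)$, and*
$$|\sigma(u)-\sigma(u')|^2\le\frac{2|u-u'|}{1-\lambda},\qquad\big|\operatorname{sd}S_n(u)-\sigma(u)\sqrt n\big|\le\tfrac12\sigma(u)\sqrt{n_0}.$$

*Proof.* For centered $g$, summing covariances gives $\operatorname{Var}\sum_{k=1}^ng(X_k)\le2n\|g\|^2/(1-\lambda)$. The first two claims follow, the second by the triangle inequality.

Now let $g=\mathbb 1[U<u]-u$ and $\hat g=\sum_{k\ge0}P^kg$. Then
$$S_n(u)-nu=\sum_{k=1}^n\big(\hat g(X_k)-P\hat g(X_{k-1})\big)+P\hat g(X_0)-P\hat g(X_n).$$
The martingale increments have variance $\sigma^2(u)=\|\hat g\|^2-\|P\hat g\|^2\ge(1-\lambda)\|\hat g\|^2$. The remaining terms have norm at most $2\|\hat g\|$. ∎

The next lemma is related to the Fourier estimates of Rao (2019) and Golowich (2022). We need a version that retains the true variance as the gap closes. Let $z=e^{i\omega}$ and $Tg=P(z^{\mathbb 1[U<u]}g)$, so that $T^n1(x)=\mathbb E_xz^{S_n(u)}$.

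**Lemma 4.** *For an absolute constant $c>0$:*

*(a) $\|T^n\|\le\exp\{-c(1-\lambda)nu(1-u)\omega^2\}$ if $n\ge2$ and $|\omega|\le\pi$;*

*(b) $\|T^n\|\le\exp\{-cn\sigma^2(u)\omega^2\}$ if $n\ge2n_0$ and $|\omega|\le1/n_0$.*

*Proof.* For $j\ge1$ put $\eta=1-|\mathbb Ez^{S_j(u)}|^2$ and $\kappa=\min\{1,(1-\lambda)j\}$. We claim that
$$\|T^{2j}\|^2\le1-\kappa\eta/12. \tag{9}$$
Take $\|g\|=1$, put $g_k=T^kg$, and define $a$ by $\|g_{2j}\|^2=1-\kappa a$. Write $g^\perp=g-\pi(g)$. Multiplication by $z^{\mathbb 1[U<u]}$ is an isometry, and $P$ contracts the centered part by $\lambda$. So
$$\|g_{k-1}\|^2-\|g_k\|^2\ge(1-\lambda)\|g_k^\perp\|^2.$$
Consequently some $k\in\{1,\dots,j\}$ has $\|g_k^\perp\|^2+\|g_{k+j}^\perp\|^2\le a$. For this $k$,
$$|\pi(g_{k+j})|\ge|\pi(g_{k+j})|^2\ge1-2a.$$
The function $(T^*)^j1$ has norm at most $1$ and mean of modulus $\sqrt{1-\eta}$. Its centered part has norm at most $\sqrt\eta$. Pairing it with $g_k$ gives
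$$|\pi(g_{k+j})|\le\sqrt{1-\eta}+\sqrt{a\eta}\le1-\eta/4+a.$$
Hence $a\ge\eta/12$, which proves (9).

For (a), take $j=1$, so that $\eta=2u(1-u)(1-\cos\omega)$. For (b), take $j=n_0$ and an independent copy $S_j'$ of $S_j$. Lemma 3 gives
$$\eta=\mathbb E[1-\cos\omega(S_j-S_j')]\ge\tfrac23\omega^2\operatorname{Var}S_j\ge\tfrac16\omega^2n_0\sigma^2(u).$$
In both cases apply (9) $\lfloor n/2j\rfloor$ times. ∎

The function $H_{\rm rev}$ appears in the entropy inequality of Gouëzel, Mathéus and Maucourant (2014) for random walks on groups. The following lemma adapts their symmetrization and convexity argument to $L^p$. Note that $H_{\rm rev}\ge H_{\rm gen}$, because $v\tanh v\ge\log\cosh v$. Also, $H(x)/(1-x)$ extends to a positive continuous function on $[\lambda_0,1]$.

**Lemma 5.** *Let $\lambda\ge\lambda_0$ and $\varepsilon\in(0,1)$. There are $p\ge2$, $\delta>0$ and $C$, depending only on $\varepsilon$ and $\lambda_0$, with the following property. If $\pi(A)\le\delta$, then $e_t(x)=\mathbb P_x(X_0,\dots,X_t\in A)$ satisfies*
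$$\|e_t\|_p^p\le C\,\pi(A)\,e^{-(1-\varepsilon)H(\lambda)t}.$$

*Proof.* Let $P_A=\mathbb 1_AP\mathbb 1_A$, so that $e_t=P_A^t\mathbb 1_A$. Put $\lambda'=\lambda+(1-\lambda)\delta$. For $g$ supported on $A$ we have $|\pi(g)|^2+\lambda\|g^\perp\|^2\le\lambda'\|g\|^2$. By Cauchy–Schwarz, $\|P_A\|\le\lambda'$. Choose $\delta$ so that $H(\lambda')\ge(1-\varepsilon/3)H(\lambda)$ for all $\lambda\in[\lambda_0,1)$. The general case follows with $p=2$.

For reversible $P$, choose $p$ with $\kappa=1-2/p\ge1-\varepsilon/3$, and write $\lambda'=1/\cosh v$. The map $\cosh s\mapsto\cosh\kappa s$ is concave, since its derivative $\kappa\sinh\kappa s/\sinh s$ decreases. Its tangent at $s=v$ gives
$$\cosh\kappa s\le a\cosh s+b,\qquad a+b\lambda'=\mu:=\frac{\cosh\kappa v}{\cosh v}.$$
Here $0<a<1$, and $s=0$ shows that $b>0$. Substituting $e^{2s}=(x/y)^p$ yields, for $x,y\ge0$,
$$\tfrac12(x^{p-1}y+xy^{p-1})\le\tfrac a2(x^p+y^p)+b(xy)^{p/2}.$$
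By reversibility, every bounded $g\ge0$ supported on $A$ therefore satisfies
$$\langle g^{p-1},P_Ag\rangle\le a\|g\|_p^p+b\langle g^{p/2},P_Ag^{p/2}\rangle\le\mu\|g\|_p^p.$$

Take $\rho=\mu^{1-\varepsilon/3}$ and $g=\sum_{j=0}^t\rho^{-j}e_j$. Then $P_Ag\ge\rho(g-\mathbb 1_A)$. The last display and Hölder's inequality give
$$\|g\|_p\le\frac{\pi(A)^{1/p}}{1-\mu^{\varepsilon/3}}\le\frac{3\pi(A)^{1/p}}{\varepsilon(1-\rho)}.$$
Since $e_j$ decreases in $j$, we have $g\ge e_t\rho^{-t}/(2(1-\rho))$ when $\rho^t\le1/2$. Thus $\|e_t\|_p\le(6/\varepsilon)\rho^t\pi(A)^{1/p}$, and this bound is trivial when $\rho^t>1/2$. Finally,
$$p\log(1/\mu)=p\int_{\kappa v}^v\tanh s\,ds\ge2\kappa v\tanh v=\kappa H_{\rm rev}(\lambda'),$$
and $(1-\varepsilon/3)^3\ge1-\varepsilon$. ∎

## Appendix C. Proof of Theorem 2

Put
$$m=\frac{\log N}N,\qquad w=\Big\lceil\frac{4\log N}{\log(1/\lambda)}\Big\rceil,\qquad h_1=\frac{\log N}{\sqrt N}.$$
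Constants may depend on $\lambda_0$, and $N$ is large. We have $\lambda^{w/2}\le N^{-2}$, $(1-\lambda)w\asymp\log N$, $(1-\lambda)L\asymp N$, and $w/L\asymp m\asymp\log N/(H(\lambda)L)$.

Write $Y=Y_w$ and $W=\sum_{|k-l|\le w}I_k$, so that the rank is $Y+W$. The sum $W$ has $\nu\le2w$ terms in both schemes.

### C.1 The upper bound

Fix $\varepsilon\in(0,1/2)$ and $r,l\in\{0,\dots,L\}$. All estimates below are uniform in $r$, $l$ and the chain. Put $u_0=r/L$ and
$$t=\Big\lceil\frac{\log N}{2(1-\varepsilon)H(\lambda)}\Big\rceil,\qquad a_{\rm ext}=2\varepsilon w,\qquad a_{\rm int}=2t+6\varepsilon w.$$
In each scheme let $B=\{|W-\nu u_0|>a\}$, with the corresponding $a$. Let $\zeta=\mathbb P(B,\ |Y-r|\le3w)$.

**Step 1: reduction to $\zeta$.** Set $x=r-\nu u_0+a_{\rm ext}$ and $\bar a=a_{\rm ext}+a_{\rm int}$. In the external scheme, $\{R\le r,\ Y>x\}$ implies both $B$ and $|Y-r|\le3w$. In the internal scheme, so does $\{Y\le x,\ R_l>r+\bar a\}$. By (6),
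$$\mathbb P(R\le r)\le\mathbb P(R_l\le r+\bar a)+\zeta_{\rm ext}+\zeta_{\rm int}+6N^{-2}.$$
Taking $x=r-\nu u_0-a_{\rm ext}$ similarly bounds $\mathbb P(R>r)$ by $\mathbb P(R_l>r-\bar a)$ plus the same error. By (2), it suffices to prove
$$\zeta_{\rm ext}+\zeta_{\rm int}\le C\varepsilon m+o(m), \tag{10}$$
with $C$ independent of $\varepsilon$. Indeed, (10) gives $K\le2t/L+C\varepsilon m+o(m)$, and we then let $\varepsilon\to0$.

**Step 2: separating the distant draws.** Let $J=[\alpha,\beta]=[u_0-h_1,u_0+h_1]\cap[0,1]$, and define
$$\tilde q(u)=G_{2w}(u,r+6w)-G_{2w}(u,r-6w),\qquad q=\tilde q\,\mathbb 1_J.$$
For $u\notin J$, the event defining $\tilde q(u)$ forces one of the two blocks to deviate from its mean by more than $Lh_1/3$. So $\tilde q(u)\le N^{-2}$ by (7).

The event $B$ is in $\mathcal F_w$, and $|Y-r|\le3w$ implies $|Y_{2w}-r|\le5w$. Lemma 2 gives, in either scheme,
$$\zeta\le\mathbb E[\mathbb 1_Bq(Z)]+7N^{-2}. \tag{11}$$
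Lemma 2 and Theorem 1 also give
$$\int q\le\mathbb P(|R-r|\le10w)+6N^{-2}\le Cm. \tag{12}$$
One block has length at least $L/3$. Applying (8) and Lemma 4(b) to it yields
$$q(u)\le\min\Big\{1,\frac{Cw}{\sigma(u)\sqrt L}\Big\}.$$

Let $\sigma_*=\max\{\sigma(\alpha),\sigma(\beta)\}$. We claim that
$$\frac{\sigma_*^2}{w}\,\sup q\le CN^{-1/2}. \tag{13}$$
If $\sigma_*^2\le16h_1/(1-\lambda)$, this follows from $q\le1$. Otherwise Lemma 3 gives $\sigma\ge\sigma_*/2$ on $J$. The left side is then at most $C\sigma_*/\sqrt L\le CN^{-1/2}$.

**Step 3: the external scheme.** Given $Z=u\in J$, the mean of $W$ is within $2wh_1\le\varepsilon w$ of $\nu u_0$. Chebyshev's inequality and Lemma 3 give $\mathbb P(B\mid Z=u)\le C/(\varepsilon^2\log N)$. By (11) and (12), $\zeta_{\rm ext}=o(m)$.

**Step 4: the internal scheme.** In the spirit of Basu, Hermon and Peres (2017), we reduce to the exit time from a small set of bad states. Define
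$$g(x)=\mathbb P_x\Big(\max_{j\le w,\ u\in\{\alpha,\beta\}}|S_j(u)-ju|>2\varepsilon w\Big),\qquad A=\{g>\varepsilon\}.$$
The centered sums change by at most $1$ per step. The event defining $g$ therefore forces a deviation above $\varepsilon w$ at one of at most $1/\varepsilon$ multiples of $\lceil\varepsilon w\rceil$. Lemma 3 bounds each variance by $4\sigma_*^2w$. The inequalities of Chebyshev and Markov give
$$\pi(A)\le\frac{8\sigma_*^2}{\varepsilon^4w}=o(1). \tag{14}$$

Suppose the chain started at $X_l$ is outside $A$ at some time $j\le t$. Apply the strong Markov property at the first such time. When $\alpha<Z<\beta$, each $I_k$ lies between $\mathbb 1[U_k<\alpha]$ and $\mathbb 1[U_k<\beta]$. So, with conditional probability at least $1-\varepsilon$, the sum of $I_k-u_0$ over the right part of the window has modulus at most
$$t+2\varepsilon w+h_1w\le a_{\rm int}/2.$$
The same argument applies to the left part with $P^*$, which has the same variances. Let $e_t$ and $e_t^*$ be the functions of Lemma 5 for the two directions. Then
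$$\mathbb E[\mathbb 1_Bq(Z)]\le2\varepsilon\int q+\mathbb E\big[q(U_l)(e_t+e_t^*)(X_l)\big].$$
Since $e^{-(1-\varepsilon)H(\lambda)t}\le N^{-1/2}$, Hölder's inequality, Lemma 5 and (12)–(14) give
$$\mathbb E[q(U_l)e_t(X_l)]\le\Big(\int q\Big)^{1-1/p}\big(\sup q\,\|e_t\|_p^p\big)^{1/p}\le C_\varepsilon\, m^{1-1/p}N^{-1/p}=o(m).$$
The same holds for $e_t^*$. This proves (10).

### C.2 The lower bound

By compactness it suffices to treat sequences with $N\to\infty$ and $\lambda\to\lambda_*\in[\lambda_0,1]$. Fix a small $\varepsilon>0$. Choose $\mu<\lambda_*$ close to $\lambda_*$, and then a small $\delta\le\varepsilon$. We can arrange that $\mu'=\mu+4\sqrt\delta<\lambda_*$ and that eventually
$$\eta:=\frac{1-\lambda}{1-\mu'}\le1,\qquad\Big|\frac{\eta H(\mu)}{H(\lambda)}-1\Big|\le\varepsilon.$$
Take $P_0$ and $J=[\alpha,\alpha+h]$ from Section 6.2, with $h=h_1\log N$. Set $P=(1-\eta)I+\eta P_0$. By (4), this kernel satisfies (1).

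Put $t=\log(1/h)/(\eta H(\mu))$, so that $t\asymp w$ and $t\le w/2$. The holding times of $P$ have mean $1/\eta$ and variance at most $1/\eta^2$. By (3), a chain started in $J$ spends an expected time at least $(1-o(1))t$ below $J$ within $w$ steps, in each direction. Hence
$$\mathbb E_{\rm int}[W\mid Z=u]\ge(2-o(1))t\qquad(u\in J,\ w\le l\le L-w).$$

Let $\mathcal R$ be the set of integers in $[L\alpha,L(\alpha+h))$, so that $|\mathcal R|\sim Lh$. Put
$$\Xi=\#\{r\in\mathcal R:Y\le r<Y+W\}.$$
Apply (7) at the levels $\alpha\pm h_1$ and $\alpha+h\pm h_1$, and note that $w=o(Lh_1)$. Outside an event of probability $N^{-2}$, in either scheme,

- $\Xi=W$ when $Z\in(\alpha+h_1,\alpha+h-h_1)$;
- $\Xi=0$ when $Z\notin[\alpha-h_1,\alpha+h+h_1]$.

Also $0\le\Xi\le W$ and $\mathbb E_{\rm ext}[W\mid Z]\le2wZ$. Therefore
$$\mathbb E_{\rm int}\Xi\ge(2-o(1))th\quad(w\le l\le L-w),\qquad\mathbb E_{\rm ext}\Xi\le(2\delta+o(1))wh\quad(\text{all }l).$$
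By (6),
$$\sum_{r\in\mathcal R}\big[\mathbb P(R\le r)-\mathbb P(R_l\le r)\big]\ge\mathbb E_{\rm int}\Xi-\mathbb E_{\rm ext}\Xi-6|\mathcal R|N^{-2}.$$
Average over $l$, use (2), and divide by $|\mathcal R|$. Since $\log(1/h)\sim\frac12\log N$,
$$K\ge\frac{2t-2\delta w-o(w)}L\ge(1-C\varepsilon-o(1))\frac{\log N}{H(\lambda)L}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

## Appendix D. Proof of Theorem 3

Here constants depend only on $\lambda$, and we may assume $L$ is large. Define
$$b_k(u)=\mathbb P(U_k<u\mid U_0=u)+\mathbb P(U_{-k}\le u\mid U_0=u)-2u.$$
Lemma 1 gives $\|b_k\|_3\le2\lambda^{2k/3}$, so $b=\sum_{k\ge1}b_k$ satisfies $\|b\|_3\le C$. Splitting $\{U_0\le u,\,U_k\le u\}$ according to whether $U_k<U_0$ gives
$$\int_0^ub_k=\operatorname{Cov}(\mathbb 1[U_0\le u],\mathbb 1[U_k\le u]).$$
Thus $b=\Gamma'$, conditionally on $\tilde y$.

Write $p_u(r)=\mathbb P(S_L(u)=r)$, $s^2=Lu(1-u)$ and $\nabla a(r)=a(r)-a(r-1)$. Extend $\Delta$ by zero outside $\{0,\dots,L\}$.

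**Lemma 6.** *Uniformly over chains satisfying (1),*
$$\Delta(r)=\int_0^1b(u)p_u(r)\,du+e(r),\qquad\|e\|_{\ell^1}=o(1),\qquad\|\nabla e\|_{\ell^1}=o(L^{-1/2}).$$

*Proof.* Take $w=\lceil20\log L/\log(1/\lambda)\rceil$, and define $W$ and $\nu$ as in Appendix C. Partition $[0,1]$ into cells of length $L^{-4}$. When $Z$ lies in the cell $I$ with left endpoint $u$, replace the rank by $\bar R=W+Y_w(u)$. A draw with $|k-l|>w$ shares the cell of $Z$ with probability at most $L^{-4}+\lambda^w$. So the rank changes with probability $O(L^{-3})$, which is negligible in both norms.

Fix $l$ and $I$. Abbreviate $Y=Y_w(u)$ and $Y^*=Y_{2w}(u)$. For $z=e^{i\omega}$ with $|\omega|\le\pi$,
$$z^{\bar R}=z^Y+(z-1)Wz^{Y^*}+\xi z^{Y^*},\qquad\xi=z^{Y-Y^*}(z^W-1)-(z-1)W,$$
and $|\xi|\le Cw^2\omega^2$. Let $\phi$ and $\phi^*$ be the characteristic functions of $G_w(u,\cdot)$ and $G_{2w}(u,\cdot)$. Use the maximal correlation bound to separate first the right block and then the left. Since $|z^j-1|\le L|\omega|$ for $0\le j\le L$, both schemes satisfy
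$$\mathbb E[z^Y;Z\in I]=|I|\phi+O(L|\omega|\lambda^w),$$
$$\mathbb E[Wz^{Y^*};Z\in I]=\mathbb E[W;Z\in I]\,\phi^*+O(w\lambda^w).$$

Now let $\xi'$ be any bounded $\mathcal F_{2w}$-measurable variable. Condition on everything except the longer block of $Y^*$, whose length $n$ is at least $L/3$. That block contributes $T^n1(X_{l+2w})$, or the time-reversed analogue. Lemma 4(a) and the maximal correlation bound give
$$|\mathbb E[\xi'z^{Y^*};Z\in I]|\le\|\xi'\|_\infty\big(|I|e^{-cs^2\omega^2}+\lambda^w\big).$$
Apply this with $\xi'=\xi$. Apply it also in the external scheme with $\xi'=z^{S_L(u)-Y^*}-1$, to replace $\phi^*$ by $\hat p_u=\mathbb Ez^{S_L(u)}$. Put $b^{(l)}(v)=\mathbb E_{\rm int}[W\mid Z=v]-\nu v$, which is bounded by $2w$. Subtracting the two schemes gives
$$\mathbb E_{\rm ext}[z^{\bar R};Z\in I]-\mathbb E_{\rm int}[z^{\bar R};Z\in I]=(1-z)\hat p_u\int_Ib^{(l)}+O\big(|I|w^2\omega^2e^{-cs^2\omega^2}+L^{-18}|\omega|\big).$$

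Define
$$e_I(r)=\mathbb P_{\rm ext}(\bar R\le r,Z\in I)-\mathbb P_{\rm int}(\bar R\le r,Z\in I)-p_u(r)\int_Ib^{(l)}.$$
This sequence is supported on $\{0,\dots,L\}$, and the error term above equals $(1-z)\sum_re_I(r)z^r$. Parseval's identity and Cauchy–Schwarz yield
$$\|\nabla^je_I\|_{\ell^1}\le C\sqrt L\,\big(|I|w^2(1+s)^{-j-3/2}+L^{-18}\big),\qquad j=0,1.$$
For $j=0$ the sum over cells is $O(w^2L^{-1/4})$. For $j=1$, the cells with $s\ge L^{1/8}$ contribute $O(w^2L^{-9/16})$. The other cells have total length $O(L^{-3/4})$, and on them we use the trivial bound $\|\nabla e_I\|_{\ell^1}\le(2+4w)|I|$.

Finally, $\|p_v-p_u\|_{\ell^1}\le2L^{-3}$ for $v\in I$. The average of $b^{(l)}$ over $l$ is $\sum_{k\le w}(1-k/(L+1))b_k$, which is within $O(1/L)$ of $b$ in $L^1$. Sum over $I$, average over $l$, and use (2). ∎

**Upper bound in (b).** We first show that $\|\nabla p_u\|_{\ell^1}\le C/s$. We may assume $s\ge1$. Fourier inversion and Lemma 4(a) give $\|\nabla^jp_u\|_\infty\le Cs^{-j-1}$ for $j=1,2$. Let $a(r)=s^2+(r-Lu)^2$. Summation by parts and Lemma 3 give
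$$\sum_ra(r)(\nabla p_u(r))^2\le\sum_rp_u(r)\big[a(r)\|\nabla^2p_u\|_\infty+|\nabla a(r+1)|\,\|\nabla p_u\|_\infty\big]\le C/s.$$
Since $\sum_r1/a(r)\le C/s$, Cauchy–Schwarz proves the claim.

The total variation distance is $\frac12\|\nabla\Delta\|_{\ell^1}$. By Lemma 6 it is at most
$$C\int_0^1\frac{|b(u)|}{\sqrt{Lu(1-u)}}\,du+o(L^{-1/2})\le CL^{-1/2}.$$
The last step uses Hölder's inequality and $\|b\|_3\le C$.

**Part (a).** The map sending $g$ to the function $u\mapsto L\int g(v)p_v(\lfloor uL\rfloor)\,dv$ is a contraction on $L^1[0,1]$. For continuous $g$,
$$\sum_{r<L}\Big|\int g(v)p_v(r)\,dv-\frac{g(r/L)}L\Big|\le\mathbb E|g(\tilde U)-g(R/L)|+\|g\|_\infty\sum_{r<L}\Big|\mathbb P(R=r)-\frac1L\Big|.$$
This tends to zero by Lemma 3 and the upper bound in (b). By density, the maps converge strongly to the identity. Lemma 6 now gives (a) conditionally on $\tilde y$. The conditional $L^1$ norms are uniformly bounded, so dominated convergence removes the conditioning.

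**Lower bound in (b).** Use the chain of Section 6.3 with $M=\lfloor\varepsilon\sqrt L\rfloor$, and put $\omega=2\pi M/L$. Summation by parts and Lemma 6 give
$$\sum_r\cos(\omega r)\nabla\Delta(r)=\omega\int_0^1b(u)\,\mathbb E\sin(\omega S_L(u))\,du+o(\omega).$$
By Lemma 3, $\mathbb E\sin(\omega S_L(u))=\sin(2\pi Mu)+O(\varepsilon)$. For a sufficiently small fixed $\varepsilon$, (5) shows that the right side is at least $cL^{-1/2}$ for large $L$. The left side is at most twice the total variation distance. ∎
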